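\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ch}{ch}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sS}{\mathcal{S}}
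\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}

\title[Mukai pairs with a summand of rank $2$]{Classification of Mukai pairs with\\ a summand of rank $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Mukai pairs of Picard number one, dimension $n\geq4$ and rank at least $(n-1)/2$ whose bundle is the direct sum of an indecomposable bundle of rank two and line bundles. This extends Kanemitsu's classification in dimension $4$ and rank $2$ to all dimensions. It contains the complete classification of indecomposable Mukai pairs of dimension $5$ and rank $2$ with Picard number one. In every case the rank two summand has a twist that is globally generated and not ample. We show that this property fails for some Mukai pairs of rank $2$ in large dimension, which answers a question of Mu\~noz, Occhetta and Sol\'a Conde.
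\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}
A \emph{Mukai pair} consists of a complex Fano manifold $X$ and an ample vector bundle on $X$ with determinant $-K_X$. The rank of the bundle plays the role of the Fano index, so pairs of large rank are expected to be rare. We refer to \cite{Kan17} for the classification in rank at least $\dim X-2$ and for its history. The last case in this range was settled by Kanemitsu \cite{Kan18}, after work of Novelli and Occhetta \cite{NO07}. He proved that an indecomposable Mukai pair of dimension $4$ and rank $2$ with $\rho_X=1$ lives on a double cover of $\Gr(2,4)$ branched along a quadric section, or on a linear section of $\Gr(2,5)$. In both cases the bundle is the pull-back of $\sS^*(1)$, where $\sS$ is the universal subbundle.

A rank two summand of a Mukai pair is also a \emph{Fano bundle}, that is, its projectivization is Fano. Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS14a} classified Fano bundles of rank two when $H^2(X,\bZ)\simeq H^4(X,\bZ)\simeq\bZ$. For $\dim X\geq4$ this hypothesis leaves only examples related to $G_2$.

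\subsection{}
We show that each of Kanemitsu's two pairs begins an infinite series of pairs of rank $n/2$, and we carry the classification down to rank $(n-1)/2$. Nothing is assumed about $H^4(X,\bZ)$ or the index of $X$.

\begin{theorem}[Mukai pairs with a summand of rank $2$]\label{thm:main}
Let $(X,\sE\oplus\sL_3\oplus\dots\oplus\sL_r)$ be a Mukai pair of dimension $n\geq4$ and rank $r\geq2$ with $\rho_X=1$, where $\sE$ is indecomposable of rank two and the $\sL_i$ are line bundles. Assume that $r\geq(n-1)/2$. Then $\sE$ is a twist of a bundle $\sF$, where $(X,\sF)$ is one of the following.
\begin{enumerate}
\item $X$ is a smooth linear section of $\Gr(2,N)$ of codimension at most $3$, and $\sF=\sS^*$.
\item $X$ is a smooth quadric section of $\Gr(2,N)$, or a double cover of $\Gr(2,N)$ or of a smooth hyperplane section of it, branched along a smooth quadric section; and $\sF=\sS^*$.
\item $X=\OG(2,N)$ with $N\geq7$, and $\sF=\sS^*$.
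\item One of seven sporadic pairs:
\begin{align*}
n=5:&\quad(\bQ^5,\sC(2)),\quad(K(G_2),\sS^*),\quad(V_5,\sG(1));\\
n=7:&\quad(\IG(2,6),(\sS^\perp/\sS)(1)),\quad(\OG(2,7),\sT),\quad(K(G_2)^+,\sS^*);\\
n=9:&\quad(\OG(2,7)^+,\sS^*).
\end{align*}
\end{enumerate}
Conversely, every pair of dimension at least $4$ in this list occurs. The notation is as follows.
\begin{itemize}
\item $\sS$ is pulled back from a Grassmannian of lines, and $\OG$, $\IG$ denote orthogonal and symplectic Grassmannians.
\item $\sC$ is a Cayley bundle, with $c_1=-1$, and $K(G_2)\subset\Gr(2,7)$ is the adjoint variety of $G_2$.
\item $V_5$ is the smooth hyperplane section of $\Gr(2,5)$, and $\sG$ is the Serre bundle of $\bP^3\subset V_5$ (Example~\ref{ex:V5}).
\item $\sT$ is the spinor bundle of rank two with $c_1=1$. Thus $\bP(\sT)$ is the variety of isotropic flags of type $(2,3)$ in $\bC^7$.
\item $K(G_2)^+$ and $\OG(2,7)^+$ are constructed in Example~\ref{ex:plus}.
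\end{itemize}
\end{theorem}

For $r=2$ and $n=4$ this is the theorem of \cite{Kan18}, which we use and do not reprove. For $r=2$ and $n=5$ we obtain the following.

\begin{corollary}[Mukai pairs with dimension $5$ and rank $2$]\label{cor:five}
The Mukai pairs $(X,\sE)$ of dimension $5$ and rank $2$ with $\rho_X=1$ and $\sE$ indecomposable are exactly
\[
(\bQ^5,\sC(3)),\qquad(V_5,\sG(2)),\qquad(X,\sS^*(1)).
\]
In the last case $X$ is a smooth quadric section of $\Gr(2,5)$, a double cover of $V_5$ branched along a smooth quadric section, a smooth linear section of $\Gr(2,6)$ of codimension $3$, or $K(G_2)$.
\end{corollary}

Each $\sF$ in Theorem~\ref{thm:main} is globally generated and not ample. One would like to know that every rank two Mukai pair with $\rho_X=1$ has such a twist, whatever its dimension. For Fano bundles this question is raised after \cite[Corollary~1.2]{MOS14a}. The answer is negative.

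\begin{theorem}[Failure of global generation]\label{thm:counter}
For every $n\geq26$ with $n\equiv2\pmod4$ there is an indecomposable Mukai pair $(X,\sE)$ of dimension $n$ and rank $2$ with $\rho_X=1$ such that no twist of $\sE$ is both globally generated and non-ample.
\end{theorem}

\begin{remark}
The list in Theorem~\ref{thm:main} is no longer complete for $r=(n-2)/2$, as the linear sections of $\Gr(2,N)$ of codimension $4$ show. We do not classify Mukai pairs of rank $2$ in dimension $6$ or more.
\end{remark}

\subsection{}
As in \cite{MOS14a,Kan18}, we study the second contraction $\varphi$ of $\bP(\sE)$. Section~\ref{sect:pre} contains preliminaries and examples. In Section~\ref{sect:fibers} we bound the fibers of $\varphi$ and prove that $\varphi$ is not small.

The main tool is the Hilbert polynomial of $\bP(\sE)$ in two variables. Relative duality makes it antisymmetric under a reflection, an idea that was used for flag manifolds in \cite{OSWW17}. Together with vanishing theorems for $\varphi$, this symmetry produces almost all roots of the Hilbert polynomial of the target, in the spirit of \cite{KO73}. In Section~\ref{sect:div} we treat divisorial contractions in this way. In Section~\ref{sect:rough} we reduce contractions of fiber type to a few cases, which are settled in Sections~\ref{sect:P}--\ref{sect:two}. Theorem~\ref{thm:counter} is proved in Section~\ref{sect:counter}.

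By \cite{Kan18}, it is enough to work in the following setting.

\begin{setting}\label{set}
$X$ is a Fano manifold of dimension $n\geq4$ with $\Pic X=\bZ H_X$, and $\sE$ is an indecomposable ample bundle of rank two with
\[
-K_X=c_1(\sE)+mH_X,\qquad m\geq0,\qquad n\leq2m+5,\qquad(n,m)\neq(4,0).
\]
\begin{itemize}
\item $\pi\colon W=\bP(\sE)\to X$ is the Grothendieck projectivization, $\xi$ is the tautological divisor and $f$ is a fiber. As $-K_W=2\xi+m\pi^*H_X$, the manifold $W$ is Fano.
\item $\varphi\colon W\to Y$ is the other elementary contraction, and $H_Y$ is the ample generator of $\Pic Y$.
\item $\gamma$ is the primitive generator of the ray of $\varphi$ in the lattice dual to $\Pic W$.
\item $\mu=\pi^*H_X\cdot\gamma$, $\iota=-K_W\cdot\gamma$ and $a=K_\pi\cdot\gamma$.
\item $H$ and $L$ are the $\bQ$-divisors with $H\cdot\gamma=L\cdot f=1$ and $H\cdot f=L\cdot\gamma=0$. We also regard them as classes on $X$ and $Y$ respectively.
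\item $\sF$ is the $\bQ$-twist of $\sE$ with tautological class $L$.
\item $\eps\in\{0,1\}$ is the parity of $n$.
\end{itemize}
\end{setting}

\begin{convention}
A \emph{line} on a polarized variety is a rational curve of degree one. Cycle classes are taken in rational cohomology unless stated otherwise.
\end{convention}

\section{Preliminaries: contractions, invariants and examples}\label{sect:pre}

\begin{theorem}[{\cite[Theorem~1.1]{Wis91}, \cite[Theorem~4.1, Remarks~4.12 and 4.13]{AW93}}]\label{thm:AW}
Let $\varphi\colon W\to Y$ be an elementary contraction of a projective manifold. Let $A$ be a $\varphi$-ample divisor and $\iota$ a positive integer such that $K_W+\iota A$ is $\varphi$-trivial. Then every component $F$ of a nontrivial fiber satisfies
\[
\dim\Exc(\varphi)+\dim F\geq\dim W+\iota-1.
\]
Moreover the following hold over any open set $Y^\circ\subset Y$.
\begin{enumerate}
\item If $\varphi$ is of fiber type and all fibers over $Y^\circ$ have dimension $\iota-1$, then $Y^\circ$ is smooth and $\varphi$ is a projective bundle over it.
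\item If $\varphi$ is birational and all fibers over $Y^\circ$ have dimension at most $\iota$, then $Y^\circ$ is smooth and $\varphi$ is its blow-up along a smooth center of codimension $\iota+1$.
\item If the general fiber has dimension $\iota-1>0$ and all fibers over $Y^\circ$ have dimension at most $\iota$, then those of dimension $\iota$ lie over a set of codimension at least $\iota+1$.
\end{enumerate}
\end{theorem}

The results of \cite{AW93} are local on the base, which gives the above formulation. In Setting~\ref{set} the theorem applies to any $A$ with $A\cdot\gamma=1$.

We also use the standard dimension count for rational curves \cite[II.3]{Kol96}. If free rational curves of anticanonical degree $\delta$ through a fixed point sweep out a variety of dimension $k$, then
\begin{equation}\label{eq:free}
\delta\geq k+1.
\end{equation}

\subsection{Invariants}
In Setting~\ref{set} the integers $\xi\cdot\gamma$ and $\mu$ are coprime, and $L=\xi-(\xi\cdot\gamma)H$. Hence $kH$ and $kL$ are integral exactly when $\mu\mid k$, and $\varphi^*H_Y=\mu L$. We have
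\begin{equation}\label{eq:basic}
\begin{gathered}
-K_W=2L+\iota H,\qquad-K_\pi=2L-aH,\qquad-K_X=(a+\iota)H,\\
c_1(\sF)=aH,\qquad\pi^*c_2(\sF)=L(aH-L).
\end{gathered}
\end{equation}
In particular $\mu\mid a+\iota$. Since $\sE$ is indecomposable, $a>0$ by \cite[Theorem~2.3]{MOS14b}. From $\iota=2\xi\cdot\gamma+m\mu$ we get
\[
\iota\geq2,\qquad n\leq2\iota+1,\qquad\text{and $n=5$ if $\iota=2$}.
\]

\begin{lemma}\label{lem:mu}
If $\mu\geq2$, then $\iota\geq n-3$. If moreover $n\geq2\iota-2$, then either $\iota=2$, or $(\iota,\mu)=(4,2)$ and $n\leq7$.
\end{lemma}
\begin{proof}
We have $\iota\geq2m+2\geq n-3$. Under the second assumption, $2m+5\geq n\geq4m+2$, so $m\leq1$. If $m=0$, then $\iota$ is even and at most $3$. If $m=1$, then $n\leq7$ and $2+\mu\leq\iota\leq4$.
\end{proof}

If $\varphi$ contracts a subvariety $F$ of dimension $q$ to a point, then $\pi^*c_2(\sF)|_F=0$. Thus $L^{q+1}\cdot(F\times_XW)=a^qH^q\cdot F>0$, and
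\begin{equation}\label{eq:cone}
\dim\varphi(\pi^{-1}(\pi(F)))=q+1.
\end{equation}

\subsection{Examples}
\begin{example}\label{ex:V5}
The fivefold $V_5$ is defined by a skew form of rank $4$ on $\bC^5$. It contains a unique $Z\simeq\bP^3$, formed by the lines through the kernel. Since $\det N_Z$ is trivial, the Serre construction gives a unique vector bundle
\[
0\to\cO\to\sG\to I_Z\to0.
\]
The bundle $\sG(1)$ is globally generated, because $I_Z(1)$ is and $H^1(\cO(1))=0$. It is not ample on a line meeting $Z$ in one point. It is indecomposable because $c_1(\sG)=0$ and $c_2(\sG)\cdot H^3=1$.
\end{example}

\begin{example}\label{ex:plus}
Let $(X_0,\sF_0,e)$ be $(K(G_2),\sS^*,1)$ or $(\OG(2,7),\sT,2)$. Then $X_0$ has index $e+2$, and $\bP(\sF_0)$ is a $\bP^e$-bundle over $\bQ^{e+4}$. Thus $X_0$ parametrizes lines $\ell\subset\bQ^{e+4}$. Take the cone over $\bQ^{e+4}$ with vertex a point $v$. We define $X_0^+$ as the normalization of the variety of lines lying in the planes $\langle\ell,v\rangle$, $\ell\in X_0$.

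There is a birational morphism $\bP(\sF_0\oplus\cO(1))\to X_0^+$. It contracts only the divisor $\bP(\sF_0)$, along the fibers $\bP^e$, and the normal bundle has degree $-1$ on these. By the Fujiki--Nakano criterion, $X_0^+$ is smooth. It has Picard number one, dimension $2e+5$ and, by the canonical bundle formula, index $e+3$. These are two of Pasquier's horospherical varieties \cite{Pas09}.
\end{example}

These examples give the converse part of Theorem~\ref{thm:main}. Each listed $X$ has Picard number one (use the Lefschetz theorem for (1) and (2)). By adjunction, $-K_X-c_1(\sF)=\iota H_X$ with $\iota\geq\max\{2,(n-1)/2\}$. Hence
\[
(X,\sF(1)\oplus\cO(1)^{\oplus\iota-2})
\]
is a Mukai pair. Apart from Example~\ref{ex:V5}, the sections of $\sF$ map $\bP(\sF)$ to a variety of dimension at most $n$. So $\sF$ is not big, and hence indecomposable. Corollary~\ref{cor:five} collects the cases where $n=5$ and $\iota$ is even.

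\section{Fibers and the Hilbert polynomial}\label{sect:fibers}
In Sections~\ref{sect:fibers}--\ref{sect:two} we work in Setting~\ref{set}.

\begin{lemma}\label{lem:c2}
$c_2(\sF)\cdot H^{n-2}\neq0$.
\end{lemma}
\begin{proof}
Otherwise $\varDelta=c_1(\sE)^2-4c_2(\sE)$ satisfies $\varDelta\cdot H^{n-2}=a^2H^n>0$. By Bogomolov's inequality there is an exact sequence $0\to A\to\sE\to B\otimes I_Z\to0$, where $A$ and $B$ are line bundles, $A-B=tH$ with $t>0$, and $Z$ is empty or of codimension two. Evaluating the nef class $L$ on the section given by $B$ over a curve disjoint from $Z$, we get $t\leq a$. Since $\varDelta=t^2H^2-4[Z]$, the set $Z$ is empty. The sequence then splits by Kodaira vanishing, a contradiction.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Let $F_1,F_2\subset W$ be subvarieties contracted by $\varphi$ to distinct points. Then $\pi(F_1)\cap\pi(F_2)$ is finite. It is empty if $\dim F_1+\dim F_2>n$.
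\end{lemma}
\begin{proof}
Suppose that the intersection contains a curve $C$. The ruled surface over the normalization of $C$ has $L^2=aH\cdot C>0$ and contains two disjoint curves of $L$-degree zero. As its Picard number is two, this contradicts the Hodge index theorem. The second assertion follows since $X$ is smooth and $\pi|_{F_i}$ is finite.
\end{proof}

\begin{lemma}\label{lem:large}
If $G\subset W$ is irreducible and $\dim G\geq n-1$, then $\dim G-\dim\varphi(G)\leq n/2$.
\end{lemma}
\begin{proof}
Otherwise every component of every fiber of $\varphi|_G$ has dimension greater than $n/2$. By Lemma~\ref{lem:disjoint}, $\varphi|_G$ is constant on the fibers of $\pi|_G$. So $\pi|_G$ is finite, and $\varphi|_G$ factors through a continuous map on $B=\pi(G)$. Now $B$ is $X$ or an ample divisor, so $H^2(B,\bQ)=\bQ H$ by the Lefschetz theorem. Hence $L|_G$ is a multiple of $H|_G$. The multiple is zero because $G$ contains contracted curves. Thus $\pi^*c_2(\sF)|_G=0$, which contradicts Lemma~\ref{lem:c2}.
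\end{proof}

\begin{proposition}\label{prop:small}
The contraction $\varphi$ is not small.
\end{proposition}
\begin{proof}
Assume that it is small. By Theorem~\ref{thm:AW}, each component $F$ of a nontrivial fiber has dimension at least $\iota+1>n/2$. Lemma~\ref{lem:large} gives $\dim\Exc(\varphi)\leq n-2$, and therefore $n-2\geq\dim F\geq\iota+2$. By Lemma~\ref{lem:mu}, $\mu=1$.

The index of $X$ is $a+\iota\geq(n+1)/2$. The least anticanonical degree of a free rational curve is at most $n$ unless $X\simeq\bP^n$ \cite{CMSB02}. Hence $X$ is covered by lines, and it is chain connected by them because $\rho_X=1$. So some line joins a point $z\notin\pi(\Exc(\varphi))$ to $\pi(F)$, for some $F$ as above. The bundle $\sF$ is ample on every line through $z$. In particular $a\geq2$.

Consider pairs $(g,w)$, where $w\in F$ and $g\colon\bP^1\to X$ has degree one, with $g(\infty)=z$ and $g(0)=\pi(w)$. Up to reparametrization they form a nonempty complete family of dimension at least
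\[
(a+\iota+n)+\dim F-2n-1\geq a.
\]
This family is finite over $F$ by bend and break. We thus obtain a projective manifold $T$ of dimension $a$, a $\bP^1$-bundle $p\colon U\to T$ with disjoint sections $\sigma_0,\sigma_\infty$, and an evaluation map $e\colon U\to X$. It contracts $\sigma_\infty$ to $z$, its restriction to $\sigma_0$ factors through $F$, and $A=e^*H|_{\sigma_0}$ satisfies $A^a>0$.

Restriction to $\sigma_\infty$ shows that $e^*H=\sigma_0$ and that $e^*c_2(\sF)=\sigma_0\cdot p^*\beta$ for some $\beta$. Restriction to $\sigma_0$ gives $A\beta=0$. Hence $p^*A\cdot\ch(e^*\sF)=p^*A\cdot\ch(\cO\oplus\cO(a\sigma_0))$.

As $e^*\sF$ is $p$-ample, $\sV=Rp_*(e^*\sF(-\sigma_0-\sigma_\infty))$ is a vector bundle of rank $a-2$. The Grothendieck--Riemann--Roch theorem gives
\[
A\cdot\ch(\sV)=A\cdot\Bigl(-1+\sum_{i=1}^{a-1}\exp(iA)\Bigr).
\]
Therefore $A\cdot c_{a-1}(\sV)=(a-1)!\,A^a\neq0$, which is impossible in rank $a-2$.
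\end{proof}

We now define polynomials $P$ and $h$ by
\begin{gather*}
P(s,u)=\chi(W,kL+jH),\qquad s=a(k+1),\quad u=s+2j+\iota,\\
h(s)=P(s,s+\iota)=\chi(W,kL).
\end{gather*}
Then $\deg P=n+1$. Relative duality for $\pi$ reads $\chi(A+(A\cdot f+1)K_\pi)=-\chi(A)$. Together with Serre duality on $W$, it gives
\begin{equation}\label{eq:sym}
P(-s,u)=-P(s,u),\qquad P(s,-u)=(-1)^nP(s,u).
\end{equation}
The variety $Y$ has rational singularities and $R\varphi_*\cO_W=\cO_Y$. Hence $h(s)=\chi(Y,kL)$ has degree $\dim Y$, and $h(a)=1$.

\section{Case: $\varphi$ is divisorial}\label{sect:div}

\begin{theorem}\label{thm:div}
If $\varphi$ is divisorial, then $\mu=1$ and $(X,\sF)\simeq(V_5,\sG(1))$.
\end{theorem}

Let $D$ be the exceptional divisor and $T=\varphi(D)$. By Theorem~\ref{thm:AW} and Lemma~\ref{lem:large}, the dimension of a general fiber of $D\to T$ lies between $\iota$ and $n/2$. So it equals $\iota$, and
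\[
n=2\iota+\eps,\qquad t:=\dim T=\iota+\eps\geq3.
\]
Let $T^\circ\subset T$ be the locus of fibers of dimension $\iota$. Its complement has codimension at least two, since $D$ is irreducible. Near $T^\circ$ the map $\varphi$ is a smooth blow-up. Hence $D=eL-H$ with $e=D\cdot f>0$, and $Y$ is Gorenstein with $-K_Y=(2+\iota e)L$.

Put $c=ae$. Relative Kawamata--Viehweg vanishing gives $R\varphi_*\cO(iD)=\cO_Y$ for $0\leq i\leq\iota$. Thus
\begin{equation}\label{eq:div}
h(s)=P(s+ic,\ s+ic+\iota-2i)\qquad(0\leq i\leq\iota).
\end{equation}

\begin{lemma}\label{lem:ae}
We have $(a,e)=(2,1)$, and $h$ vanishes at $0,-1,\dots,-2\iota$.
\end{lemma}
\begin{proof}
Put $g(x)=h(-x)$ and $\eta=c-1$. By \eqref{eq:div}, $g(\eta i+i')=P(i-i',\iota-i-i')$. So \eqref{eq:sym} and Serre duality on $Y$ give
\begin{equation}\tag{$*_\iota$}
g(\eta i+i')+g(i+\eta i')=0\quad(0\leq i,i'\leq\iota),\qquad g(\iota c-x)=(-1)^{\deg g}g(x).
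\end{equation}
Suppose that $c\geq3$. If $g$ satisfies $(*_\iota)$, then
\[
g(x+c)-g(x)\qquad\text{and}\qquad g(x+c)-g(x+\eta)-g(x+1)+g(x)
\]
satisfy $(*_{\iota-1})$ and have degrees $\deg g-1$ and $\deg g-2$. We start from degree $2\iota+1+\eps$. We apply the first operation once if $\eps=0$, and then the second one repeatedly. This gives a sextic $g$ satisfying $(*_2)$. The even sextic $p(x)=g(x+c)$ then satisfies
\[
p(0)=p(c)=p(c-2)=0,\qquad p(1)+p(c-1)=0.
\]
So $p=\lambda x^2(x^2-c^2)(x^2-(c-2)^2)$ with $\lambda\neq0$. But then
\[
p(1)+p(c-1)=-3\lambda(c-1)^2(c^2-2c+2)\neq0.
\]
Therefore $c\leq2$.

If $(a,e)=(1,2)$, then $D\in|-K_\pi|$ is the locus of eigenlines of a traceless endomorphism of $\sE$. The eigenvalues are constant, so $D$ is reducible or nonreduced, which is absurd. Hence $e=1$. The bundle $\sG=\pi_*\cO(D)$ is the twist of $\sF$ by $-H$, and $D$ gives an exact sequence
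\begin{equation}\label{eq:serre}
0\to\cO\to\sG\to I_Z((a-2)H)\to0.
\end{equation}
Here $Z$ has codimension two, and it is nonempty as $\sE$ is indecomposable. If $a=1$, then $\sF$ has a negative quotient on a curve that meets $Z$ and is not contained in it. This contradicts nefness, so $a=2$. The last assertion is $(*_\iota)$ with $\eta=1$.
\end{proof}

\begin{lemma}\label{lem:T}
We have $t=3$, $L^3\cdot T=2$ and $-K_T\cdot L^2=6$.
\end{lemma}
\begin{proof}
With $s=2k+2$ we have $\chi(D,kL)=h(s)-P(s-2,s+\iota)$. For $s=1-i$ with $1\leq i\leq\iota$, equations \eqref{eq:sym} and \eqref{eq:div} give $P(s-2,s+\iota)=-h(1-i)=0$. This term also vanishes at $s=2$, and at $s=-\iota$ if $n$ is odd. Since $\chi(D,kL)$ has degree $t$,
\[
\chi(D,kL)=\frac{s(s+1)\cdots(s+t-1)}{(t+1)!}.
\]
The two leading coefficients can be computed on a general complete intersection curve, which lies in $T^\circ$. They give
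\[
\delta:=L^t\cdot T=\frac{2^t}{t+1},\qquad-K_T\cdot L^{t-1}=\frac{t+3}{2}\,\delta.
\]

Suppose that $t\geq4$. Then $\mu=1$ by Lemma~\ref{lem:mu}, so $\delta\in\bZ$ and $t\geq7$. By \eqref{eq:serre}, $D$ is the blow-up of $X$ along $Z$, with exceptional divisor $\pi^{-1}(Z)\in|\cO_D(-D)|$. This divisor cuts a hyperplane on a general fiber $\bP^\iota$ of $D\to T$. By \eqref{eq:cone} for this hyperplane, the lines through a general point of $T$ sweep out a variety of dimension at least $\iota\geq t-1$.

Let $\widetilde T$ be a resolution of $T$. By \eqref{eq:free}, $K_{\widetilde T}+kL$ is negative on a covering family of curves for $1\leq k\leq t-1$. By Kawamata--Viehweg vanishing and duality, $\chi(\widetilde T,-kL)=0$ for these $k$. Also $\chi(\cO_{\widetilde T})=1$, since $D$ and hence $\widetilde T$ are rationally connected. Thus
\[
\chi(\widetilde T,kL)=\binom{k+t-1}{t-1}\Bigl(1+\frac{\delta k}{t}\Bigr).
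\]
It follows that $-K_T\cdot L^{t-1}=(t-1)\delta+2$. Comparing the two values gives $(5-t)\delta=4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
We have $(\iota,n)=(2,5)$ or $(3,6)$. In the second case $\mu=1$ by Lemma~\ref{lem:mu}.

Let $n=5$, and write $c_i=c_i(\sF)$. We claim that multiplication by $L^2$ is injective on algebraic classes of codimension two. Such a class has the form $\pi^*\alpha+\lambda c_1L$, and \eqref{eq:basic} gives
\[
L^2(\alpha+\lambda c_1L)=c_1\bigl(\alpha+\lambda(c_1^2-c_2)\bigr)L-c_2(\alpha+\lambda c_1^2).
\]
If this is zero, then $\alpha=\lambda(c_2-c_1^2)$ by the hard Lefschetz theorem on $X$, and so $\lambda c_2^2=0$. The Hodge--Riemann relations and Lemma~\ref{lem:c2} give $(c_2^2H)(H^5)\geq(c_2H^3)^2>0$. Hence $\lambda=0$ and $\alpha=0$, as claimed.

Let $\Gamma$ be the closure in $W$ of the preimage of an anticanonical divisor of $T^\circ$. It is an integral cycle of codimension two. By Lemma~\ref{lem:T}, $L^2\cdot\Gamma=6[\bP^2]=3L^3\cdot D$. Hence $\Gamma=3L\cdot D$, and $\pi_*\Gamma=3H$ is integral. Since $\mu\mid a+\iota=4$, we get $\mu=1$.

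In both cases $X$ is now a del Pezzo manifold. We have $L=D+H$, $D^2=-\pi^*[Z]$ and $L^4\cdot D=0$. Multiplying the last relation by $DH^{n-5}$ and by $H^{n-4}$ gives
\[
Z^2\cdot H^{n-4}=Z\cdot H^{n-2},\qquad H^n=5\,Z\cdot H^{n-2}.
\]
By Fujita's classification \cite{Fuj90}, $X$ is $V_5$ or $\Gr(2,5)$, and $Z$ is a linear $\bP^{n-2}$. As $\Gr(2,5)$ contains no $\bP^4$, we are in Example~\ref{ex:V5}.
\end{proof}

\section{Rough description of contractions of fiber type}\label{sect:rough}

In Sections~\ref{sect:rough}--\ref{sect:two}, $\varphi$ is of fiber type. Let $F$ be a general fiber, $q=\dim F$ and $d=\dim Y$. By \cite{KO73} we have $q\geq\iota-1$. Moreover $F\simeq\bP^q$ if $q=\iota-1$ and $F\simeq\bQ^q$ if $q=\iota$, with $H|_F=\cO(1)$ in both cases.

A prime divisor of $W$ that does not dominate $Y$ is trivial on $\gamma$, so it is the pull-back of a Cartier divisor. Hence $Y$ is locally factorial, and the preimage of a closed set of codimension at least two has codimension at least two. A general $f$ avoids such a preimage. Write
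\[
-K_Y=(b+2)L,\qquad c=ab,\qquad\nu=\iota+\eps.
\]
Then $b\in\bZ$, $\mu\mid b+2$ and $\nu\geq3$. A general $f$ maps to a free curve in the smooth locus of $Y$. So \eqref{eq:free} and \eqref{eq:cone} give $b\geq q$.

\begin{lemma}[Roots of the Hilbert polynomial]\label{lem:roots}
The integer $\tau=n+2-2\iota-\eps$ is $0$ or $2$, and the following hold.
\begin{enumerate}
\item $d\geq\nu$ and $(d-\nu)+(q-\iota+1)=\tau$.
\item $aq\leq c\leq d-1$.
\item If $c=d-1$, then $h$ is a multiple of $s(s+1)\cdots(s+d-1)$, and $L^d=a^d/\binom{a+d-1}{d}$ on $Y$.
\item If $c=d-2$ and $d>\nu$, then $h$ is a multiple of $s(s+1)\cdots(s+d-2)(2s+d-2)$.
\item $P$ is determined by $n$, $\iota$ and $h$. If $n=2\iota+1$ and $h=s(s+1)\cdots(s+\iota)g(s)$, then $H^n=4a\,g'(0)\,n!/\iota!$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $-\iota<A\cdot\gamma<0$, then $R\varphi_*\cO(A)=0$ by relative Kodaira vanishing. So $P$ vanishes on the lines $u-s=\iota-2i$ for $0<i<\iota$. By \eqref{eq:sym},
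\begin{equation}\label{eq:factor}
P=s\,u^\eps\,R(s,u)\prod_{i=1}^{\iota-1}(u-s-\iota+2i)(u+s-\iota+2i),
\end{equation}
where $R$ is even in each variable and has degree $\tau$. Thus $\tau\in\{0,2\}$ and $R=Au^2+Bs^2+C$. Substituting $u=s+\iota$ gives
\[
h(s)=4^{\iota-1}(\iota-1)!\,s(s+1)\cdots(s+\nu-1)\,R(s,s+\iota).
\]
This proves (1), and shows that $h$ determines $R$. The leading coefficient of $\chi(X,jH)=P(a,a+2j+\iota)$ then gives (5).

Serre duality on $Y$ gives $h(-c-s)=(-1)^dh(s)$. So $h$ vanishes on $\{0,\dots,-\nu+1\}$ and on $\{-c,\dots,-c+\nu-1\}$. These sets meet, because $d\leq\nu+2<2\nu$. Hence $0,-1,\dots,-c$ are all roots. This, the symmetry of $h$, $h(a)=1$ and $b\geq q$ give (2)--(4).
\end{proof}

When $q=\iota-1$, let $Y^\circ$ be the locus of fibers of dimension $q$, and put $W^\circ=\varphi^{-1}(Y^\circ)$. Then $W^\circ\to Y^\circ$ is a projective bundle, and both open sets have complements of codimension at least two.

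\begin{lemma}\label{lem:HM}
Assume that $q=\iota-1$.
\begin{enumerate}
\item For every $f\subset W^\circ$, the bundle $T_\varphi|_f$ has degree $-b$ and all its summands are negative.
\item If $a=\mu=1$ and $n\geq2\iota$, then $b\geq\iota+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The degree is $-K_\varphi\cdot f=-b$. A line subbundle $N\subset T_\varphi|_f$ selects, through each point of $f$, a line in the corresponding $\varphi$-fiber. These lines form a ruled surface $S\to f$, which has $f$ as a section with normal bundle $N$. By \eqref{eq:basic}, $c_2(\sF)\cdot S=a\neq0$, so $S\to X$ is generically finite. It contracts the section, hence $\deg N<0$.

(2) Otherwise $T_\varphi|_f$ is $\cO(-1)^{\oplus q}$ or $\cO(-1)^{\oplus q-1}\oplus\cO(-2)$. Since $a=1$, every line on $X$ lifts to a $\varphi$-fiber. So the tangent vectors to lines at a general point $\pi(f)$ form a linear image of the cone
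\[
\Bigl\{\sum_i\lambda_ip_i(t)\Bigr\}\subset V=H^0(T_\varphi^*|_f)^*.
\]
Here the $p_i(t)$ are vector polynomials of degree one, except for at most one of degree two, and $\dim V\leq2q+1<n$.

Let $\omega$ be a skew form on $V$ such that $\omega(v,v')=0$ whenever $v'$ is tangent to the cone at $v$. Then $\omega(p_i,p_j)=0$ and $\omega(p_i,p_j')+\omega(p_j,p_i')=0$. Differentiating the first identity, we get $\omega(p_i,p_j')=0$. So $\omega(p_i(t_1),p_j(t_2))$ is divisible by $(t_1-t_2)^2$, and by $(t_1-t_2)^3$ if $i=j$. For degree reasons $\omega=0$.

Thus the tangent lines to the variety of minimal rational tangents span the second exterior power of its linear span. By Hwang and Mok \cite[Proposition~9]{HM98}, these linear spans form an integrable distribution. On a Fano manifold of Picard number one, an integrable distribution containing the minimal rational tangents is all of $T_X$ \cite[\S\S4--5]{HM98}. This contradicts $\dim V<n$.
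\end{proof}

\begin{lemma}\label{lem:five}
Assume that $\iota=2$ and $q=1$. Then $\mu=1$. Either $(a,b)=(1,4)$, or $(X,\sF)$ is $(\bQ^5,\sC(2))$ or $(K(G_2),\sS^*)$.
\end{lemma}
\begin{proof}
Here $n=d=5$. With $c_i=c_i(\sF)$, put $x=c_1^5$, $y=c_1^3c_2$ and $z=c_1c_2^2$. Then
\[
0=L^6=x-4y+3z,\qquad0<c_1L^5=x-3y+z=\frac{2x-5y}{3},\qquad c_1^2L^4=x-2y.
\]
The Hodge--Riemann inequality $xz\geq y^2$ becomes $(3y-x)(y-x)\leq0$, so $3y\geq x$. Restricting to the ruled surface over a general complete intersection curve in $Y^\circ$ shows that $K_\varphi^2L^4=0$. As $-K_\varphi=2H-bL$, this means that $H^2L^4=bHL^5$. Therefore
\[
c=\frac{3(x-2y)}{2x-5y}\geq3.
\]

If $c=3$, then $xz=y^2$ and $c_2=c_1^2/3$. So $\varphi$ contracts no surface to a point, and it is a $\bP^1$-bundle. By \cite[Theorem~1.1]{Wat14}, a $\bP^1$-bundle over a fivefold of Picard number one with a second $\bP^1$-bundle structure is the flag variety of $G_2$. This gives the last two pairs.

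Otherwise $c=4$. For $(a,b)=(2,2)$ and $(4,1)$, Lemma~\ref{lem:roots} gives $H_Y^5=16\mu^5/3$ and $128\mu^5/7$. Since $\mu\mid b+2$, these are not integers. So $(a,b)=(1,4)$, and it remains to prove that $\mu=1$.

Let $\sD_1\subset\pi^*T_X$ be the saturation of the image of $T_\varphi$. Let $\sD_{i+1}$ be the saturated subsheaf generated by $\sD_i$ and its derivatives along the $\pi$-fibers. The rank grows by one at each step until the sequence stabilizes at $\sD_k=\pi^*\sD$, where $\sD\subset T_X$ has rank $k$. For $i<k$, differentiation gives a nonzero map $T_\pi\otimes\sD_i/\sD_{i-1}\to\sD_{i+1}/\sD_i$. On a general $\varphi$-fiber, $\sD_1$ has degree at least $2$ and $T_\pi$ has degree $-1$. Hence $\sD_i/\sD_{i-1}$ has degree at least $3-i$ there.

Suppose that $k\leq4$. Then $c_1(\sD)\cdot\gamma\geq2$, so $M=\det(T_X/\sD)$ satisfies $M\cdot\gamma\leq1$. Since $H^0(\Omega_X^{5-k}\otimes M)\neq0$, Kodaira--Nakano vanishing and $H^0(\Omega_X^{5-k})=0$ show that $M$ is ample. Hence $\mu=1$.

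Suppose that $k=5$. For general $f$, the nef bundle $\varphi^*T_Y|_f=(T_W/T_\varphi)|_f$ has no trivial quotient, since one would give a linear form on $T_{X,\pi(f)}$ killing $\sD$. So it is ample, and the deformations of $\varphi|_f$ through a point $o\in\varphi(f)$ cover a dense subset of $Y$. Consequently a nonzero section of $lH_Y$ vanishes at $o$ to order at most $l\mu$. By Kodaira vanishing on $W$ we have $h^0(H_Y)=h(\mu+1)=\binom{\mu+5}{5}$. So $H^0(H_Y)$ maps isomorphically onto the space of $\mu$-jets at $o$.

If $\mu\geq2$, choose sections $s_0,s_1,s_2$ with leading terms $t_1^\mu$, $t_1^{\mu-1}t_2$, $t_1^{\mu-2}t_2^2$ in local coordinates. The bound for $l=2$ gives $s_0s_2=s_1^2$. This is impossible, because $Y$ is locally factorial and so every member of $|H_Y|$ is a prime divisor.
\end{proof}

\begin{theorem}[Rough description of $\varphi$]\label{thm:rough}
We have $\mu=1$, and one of the following holds.
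\begin{enumerate}
\item $a=1$ and $Y\simeq\bP^d$. Either $q=\iota-1$ and $(d,n)=(\iota+\kappa,2\iota-2+\kappa)$ with $0\leq\kappa\leq3$, or $q=\iota$ and $(d,n)=(\iota+1+\eps,2\iota+\eps)$.
\item $a=1$, $n=2\iota+1$ and $Y$ is a possibly singular quadric. Either $q=\iota$ or $q=\iota-1\geq2$.
\item $a=2$, $n=2\iota+1$, $b=q=\iota-1$ and $\iota\in\{3,4\}$.
\item $(X,\sF)$ is $(\bQ^5,\sC(2))$ or $(K(G_2),\sS^*)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $a=\mu=1$ and that Lemma~\ref{lem:roots}~(3) or (4) applies. Then $(L^d,h^0(L))$ is $(1,d+1)$ or $(2,d+2)$. So $(Y,L)$ has $\Delta$-genus zero, and $L$ is very ample \cite[\S5]{Fuj90}. Thus $Y$ is $\bP^d$ or a quadric respectively. We now go through the cases allowed by Lemma~\ref{lem:roots}~(1) and (2).

If $\tau=0$, then $q=\iota-1$, $d=\nu$ and $\iota\geq3$. All roots of $h$ are known, so $c=d-1\leq\iota$. Hence $a=1$. Since $\mu\mid\iota+1$, Lemma~\ref{lem:mu} gives $\mu=1$.

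Now let $\tau=2$, so that $n=2\iota+\eps$. Then $\mu=1$ if $\iota\geq3$. The case $q=\iota+1$ does not occur, since it would give $d-1\leq\iota<q$.

If $q=\iota$, then $a\iota\leq c\leq d-1=\iota+\eps$. So $a=1$, and either $c=d-1$, or $\eps=1$ and $c=d-2$. If $\iota=2$, then $\mu$ divides both $3$ and $b+2\in\{4,5\}$, so again $\mu=1$.

Finally let $q=\iota-1$, so that $d=\iota+2+\eps$. By Lemma~\ref{lem:five} we may assume that $\iota\geq3$. If $a=1$, then Lemma~\ref{lem:HM} shows that $c=d-1$, or $\eps=1$ and $c=d-2$. If $a\geq2$, then $a(\iota-1)\leq ab\leq\iota+1+\eps$ forces $a=2$, $b=\iota-1$ and $(\iota,n)\in\{(3,6),(3,7),(4,9)\}$. The first of these would give $L^5=16/3$.
\end{proof}

In cases (1) and (2), the bundle $\sF$ is globally generated. It defines a finite morphism
\[
\psi\colon X\to\Gr(2,N),\qquad N=h^0(\sF),\qquad\psi^*\sS^*=\sF,
\]
whose image parametrizes lines on $Y$. If $q=\iota-1$, then $\psi$ embeds $F$ linearly in the space of lines through $\varphi(F)$. In that case $\psi$ is birational onto its image.

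\section{Case: $Y$ is a projective space}\label{sect:P}

\begin{theorem}
In case (1) of Theorem~\ref{thm:rough}, the pair $(X,\sF)$ is as in Theorem~\ref{thm:main}~(1) or (2).
\end{theorem}
\begin{proof}
Let $q=\iota-1$. A general linear section of $\Gr(2,N)$ of codimension $\kappa$ has the same $n$, $\iota$, $a$ and $h$. By Lemma~\ref{lem:roots}~(5) it has the same $P$. Hence $H^n=\deg\Gr(2,N)$ and $h^0(H)=\binom N2-\kappa$. So $\psi(X)$ lies in the zero scheme $X'\subset\Gr(2,N)$ of a $\kappa$-dimensional space of skew forms.

None of these forms has rank two, since the general line of $\psi(X)$ avoids any given subspace of codimension two. So the kernels of the nonzero forms have codimension at least $4$. As $\kappa\leq3$, they do not cover $\bP^d$. Hence the lines of $X'$ through a general point form a $\bP^{d-1-\kappa}=\bP^q$, and $\psi(X)$ is a component of $X'$. Its degree is that of $\Gr(2,N)$. By the refined B\'ezout theorem \cite[Example~12.3.1]{Ful98}, $X'$ has no other component. Thus $X'=\psi(X)$ is a reduced complete intersection. As $K_X=\psi^*K_{X'}$, the conductor is trivial and $X\simeq X'$.

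Let $q=\iota$. The map $\psi|_F\colon\bQ^\iota\to\bP^{\iota+\eps}$ is given by a subsystem of $|\cO(1)|$. If $\eps=0$, then $\psi$ is a double cover of $\Gr(2,N)$. If $\eps=1$, then $\psi$ is birational onto a quadric section or has degree two onto a hyperplane section $X'$. In the former case it is an isomorphism, by the conductor argument.

In the latter case $X'$ is a hypersurface that is smooth in codimension two, and it is the quotient of $X$ by an involution. The purity theorem for local complete intersections \cite[X.3.4]{SGA2} excludes fixed components of codimension at least two. So $X'$ is smooth. For both double covers, the branch divisor is smooth, and it is a quadric section by adjunction.
\end{proof}

\section{Case: $Y$ is a quadric}\label{sect:Q}

\begin{theorem}
In case (2) of Theorem~\ref{thm:rough}, the pair $(X,\sF)$ is $(\OG(2,N),\sS^*)$ with $N\geq7$, $(\OG(2,7),\sT)$, or one of the two pairs in Example~\ref{ex:plus}.
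\end{theorem}
\begin{proof}
Let $\varrho$ be the rank of the quadric $Y$, and let $\Lambda$ be its vertex. Since $Y$ is locally factorial, $\varrho\geq5$.

Let $q=\iota$, so that $d=\iota+2$. The lines through a general point of $Y$ form a quadric of dimension $\iota$ and rank $\varrho-2$. The smooth quadric $F$ maps onto it by a subsystem of $|\cO(1)|$, hence isomorphically. So $Y$ is smooth and $X\simeq\OG(2,N)$. We have $N\geq7$ because $\OG(2,6)$ has Picard number two.

From now on $q=\iota-1\geq2$ and $d=\iota+3$.

\emph{Step 1: $\varrho\in\{7,8\}$, and $\Lambda$ is empty or a point.}
Projection from $\Lambda$ gives a rational map $X\dashrightarrow\OG(2,\varrho)$, defined by a subsystem of $|H|$. The corresponding lines cover $\bQ^{\varrho-2}$. The Pl\"ucker class is $\cO(2)$ on $\OG(2,5)=\bP^3$, and $\cO(1,1)$ on $\OG(2,6)\subset\bP^3\times\bP^3$. In both cases the induced maps to $\bP^3$ are nonconstant, so $H$ would be a sum of at least two nonzero effective divisors. Hence $\varrho\geq7$.

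For general $y\in Y$, the lines of $\psi(X)$ through $y$ sweep out a linear space $\Pi_y\subset Y$ of dimension $\iota=d-3$. Hence $\varrho\leq8$ and $\Pi_y$ is a maximal linear subspace. In particular $\Pi_y\supset\Lambda$, and so $\psi(X)$ contains every line of $Y$ that meets $\Lambda$.

Suppose that $\Lambda$ contains a line $\ell_0$. The flags $(v,\ell)$ with $v\in\ell_0$ and $v\in\ell\subset Y$ form an irreducible variety of dimension $d$. Choose an irreducible $G\subset W$ mapping onto it. Then $G$ contains a $\pi$-fiber lying over $\ell_0$. Every component of a fiber of $G\to\ell_0$ has dimension $d-1>n/2$. This contradicts Lemma~\ref{lem:disjoint}.

\emph{Step 2: the case $\Lambda=\emptyset$.}
Here $Y=\bQ^6$ and $n=7$, and Lemma~\ref{lem:roots} gives $H^7=56$. By triality, $\OG(2,8)$ is also the variety of lines on two further quadrics $Q_\pm$. Let $\sF_\pm$ be the corresponding bundles on $X$. They are globally generated with $c_1=H$. They are indecomposable, since the lines through a point of $Q_\pm$ form only a fourfold. So Theorem~\ref{thm:rough} applies to $\sF_\pm(1)$, with $a=1$ and $\iota=3$.

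Let $x_1,\dots,x_4$ be the standard weights of $D_4$. The Chern roots of $\sF$ are $x_1,x_2$, and those of $\sF_+$ and $\sF_-$ are
\[
\tfrac12\bigl(x_1+x_2\pm(x_3+x_4)\bigr)\quad\text{and}\quad\tfrac12\bigl(x_1+x_2\pm(x_3-x_4)\bigr).
\]
As $\sum x_i^2=0$, we get $c_2(\sF)+c_2(\sF_+)+c_2(\sF_-)=H^2$. Since $3\nmid56$, the three bundles do not all have the same polynomial $P$. So for one of them, say $\sF_+$, the target $Y_+$ is not a six-dimensional quadric. Theorem~\ref{thm:rough} then gives $h^0(\sF_+)\leq7$.

Thus the lines of $X$ on $Q_+$ lie in a hyperplane section. They cover it, because a variety of dimension at most $4$ carries at most a six-dimensional family of lines. So $\dim Y_+=5$ and $h^0(\sF_+)=7$. By the case $q=\iota$, the hyperplane section is smooth and $X\simeq\OG(2,7)$. Then $\sF$ is the restriction of a half-spinor bundle, which is $\sT$.

\emph{Step 3: the case $\Lambda=\{v\}$.}
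Here $\iota\in\{3,4\}$, and $Y$ is a cone over $Q_0=\bQ^{\iota+2}$. Take a general $\ell\in\psi(X)$. For general $y\in\ell$ we have $\langle\ell,v\rangle\subset\Pi_y$. Hence $\psi(X)$ contains all lines in the plane $\langle\ell,v\rangle$.

The lines of $Y$ that avoid $v$ form the total space of $\sS^*$ over $\OG(2,\varrho)$. Those in $\psi(X)$ therefore form its restriction to a closed subvariety. Let $X_0$ be the normalization of this subvariety, and let $\sF_0$ be the pull-back of $\sS^*$. The total space of $\sF_0$ is open in $X$, and its complement has dimension $\iota+2\leq n-2$. So $X_0$ is smooth of dimension $2\iota-1$, with $\Pic X_0=\bZ H$ and $-K_{X_0}=\iota H$.

The map $\bP(\sF_0)\to Q_0$ is surjective, with general fibers of dimension $\iota-2>0$. In particular $\sF_0$ is indecomposable, $(X_0,\sF_0(1))$ is as in Setting~\ref{set}, and $h^0(\sF_0)\geq\dim Q_0+2$. By Theorem~\ref{thm:rough}, the target of its second contraction is $Q_0$ itself. That theorem and Step~2 show that $(X_0,\sF_0)$ is $(K(G_2),\sS^*)$ or $(\OG(2,7),\sT)$. Hence $X\simeq X_0^+$.
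\end{proof}

\section{Case: $a=2$}\label{sect:two}

\begin{theorem}
In case (3) of Theorem~\ref{thm:rough}, the pair $(X,\sF)$ is isomorphic to $(\IG(2,6),(\sS^\perp/\sS)(1))$.
\end{theorem}
\begin{proof}
Let $\iota=3$. Then $d=6$ and $c=4$, and Lemma~\ref{lem:roots} gives $H^7=14$. As $X$ has index $5$, the classification of Mukai manifolds \cite{Muk89,Mel99} shows that it is a smooth hyperplane section of $\Gr(2,6)$. That is, $X\simeq\IG(2,6)$.

A plane in $\IG(2,6)$ either consists of the lines in a Lagrangian plane, or lies in the $\bP^3$ of isotropic lines through a point of $\bP^5$. The planes $\pi(F)$ form a six-dimensional family. By Lemma~\ref{lem:disjoint}, no two of them lie in the same $\bP^3$. So they are of the first kind, and we get an open immersion $Y^\circ\to\LG(3,6)$. It identifies $W^\circ$ with an open subset of $\bP(\sS^\perp/\sS)$ over $X$. As $\Pic W^\circ$ has rank two, the complement contains no divisor. Fano manifolds that are isomorphic in codimension one are isomorphic, so $W\simeq\bP(\sS^\perp/\sS)$ over $X$.

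It remains to exclude $\iota=4$. Here $(n,d,c)=(9,7,6)$ and $L^7=16$ on $Y$. In \eqref{eq:factor}, $R$ is a multiple of $11u^2-3s^2+64$. So the leading form of $\chi(kL+jH)$ is a multiple of
\[
k(k+j)j^3(2k+j)^3(8k^2+22kj+11j^2)=64k^7j^3+336k^6j^4+672k^5j^5+\cdots.
\]
Therefore $L^7H^3=16$, $L^6H^4=48$ and $L^5H^5=80$.

By Lemma~\ref{lem:large}, the fiber components of dimension at least $5$ sweep out a set of dimension at most $7$. Together with Theorem~\ref{thm:AW}~(3), this gives
\[
\dim(Y\setminus Y^\circ)\leq2,\qquad\dim(W\setminus W^\circ)\leq7.
\]
On $Y^\circ$ the bundle $\sV=\varphi_*\cO(H)$ has rank $4$, with $c_1(\sV)=3L$ and $(c_1^2-c_2)(\sV)\cdot L^5=80$. Hence $\beta=\ch_2(\sV^*(L))$ satisfies
\[
\beta\cdot L^5=(80-72)-48+32=-8.
\]
The Euler sequence reads
\[
0\to\cO(L-H)\to\varphi^*(\sV^*(L))\to T_\varphi(L-H)\to0.
\]
By Lemma~\ref{lem:HM}~(1), $T_\varphi(L-H)$ is trivial on each $f\subset W^\circ$. So it descends to $X\setminus\pi(W\setminus W^\circ)$, whose complement has codimension at least two. The class $(L-H)^2=H^2-c_2(\sF)$ also comes from $X$. By the localization sequence for Chow groups, $\varphi^*\beta=\pi^*\alpha$ on $W^\circ$ for some rational cycle $\alpha$ of codimension two on $X$.

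An intersection of four general ample divisors of $Y$ lies in $Y^\circ$. Hence
\[
\alpha L^6=0,\qquad\alpha L^5H^3=-8,\qquad\alpha L^4H^4=\beta\cdot L^4\cdot c_1(\sV)=-24.
\]
But $\dim X=9$, so
\[
0=\pi^*(\alpha\cdot c_2(\sF)^4)=\alpha L^4(2H-L)^4=16\cdot(-24)-32\cdot(-8)=-128.
\]
This is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Mukai pairs without global generation}\label{sect:counter}

Let $M\geq15$ be odd. Consider the smooth del Pezzo manifold
\[
Y=\{z^2=y^3+A(x)y+B(x)\}\subset\bP(1^M,2,3),
\]
where $A$ and $B$ are general forms of degrees $4$ and $6$. The system $|\cO_Y(1)|$ has a base point. Let $X$ be the moduli space of maps $g\colon\bP^1\to Y$ of degree one, up to reparametrization. It is projective and carries a universal $\bP^1$-bundle $\pi\colon W\to X$, with evaluation map $\varphi\colon W\to Y$. Put $L=\varphi^*\cO(1)$ and $\sF=\pi_*L$, so that $W=\bP(\sF)$.

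\begin{lemma}
$X$ is smooth of dimension $2M-4$.
\end{lemma}
\begin{proof}
A map $g$ is given by binary forms $x_i,y,z$ of degrees $1,2,3$ in $(s,t)$. We must show that $H^1(g^*T_Y)=0$. This means that the partial derivatives of the equation of $Y$ define a surjection
\[
H^0(\cO(1))^{\oplus M}\oplus H^0(\cO(2))\oplus H^0(\cO(3))\to H^0(\cO(6)).
\]
If the $x_i$ span $H^0(\cO(1))$, then $B\mapsto g^*B$ is onto. Surjectivity for all such $g$ then follows from generic smoothness.

Otherwise we may assume that $x=x_0s$ with $x_0\neq0$. Then $g$ normalizes a singular cubic $z^2=(y-y_0)^2(y+2y_0)$. Setting $s=1$ and $w=t^2-3y_0$, we may write $y=t^2-2y_0$ and $z=tw$. Up to constants the partial derivatives are
\[
tw,\qquad(t^2-y_0)w,\qquad y\,\partial_iA(x_0)+\partial_iB(x_0).
\]

If $y_0\neq0$, the first two generate all multiples of $w$ of degree at most $6$. Modulo $w$ the others are constants, not all zero since $Y$ is smooth. Their multiples by $1$ and $t$ span $\bC[t]/(w)$.

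If $y_0=0$, the first two generate all multiples of $t^3$ of degree at most $6$. Here $A(x_0)=B(x_0)=0$, so $dA$ and $dB$ are independent at $x_0$. The remaining derivatives therefore give $1$, $t$ and $t^2$.

The dimension is $\deg g^*T_Y+M-3=2M-4$.
\end{proof}

\begin{lemma}
The map $\varphi$ is surjective with connected fibers, $X$ is connected, and $b_2(X)=1$.
\end{lemma}
\begin{proof}
Fix $(x_0,y_0,z_0)\in Y$. A map sending $t=0$ to this point has the form
\[
(x_0s+x_1t,\ \ y_0s^2+y_1st+y_2t^2,\ \ z_0s^3+z_1s^2t+z_2st^2+z_3t^3).
\]
The substitution $s\mapsto s+\lambda t$ translates $(x_1,y_1,z_1)$ by $\lambda(x_0,2y_0,3z_0)$. So we may require $(x_1,y_1,z_1)$ to lie in a fixed complementary hyperplane.

Suppose that such forms satisfy the equation of $Y$ and have a common zero. The equation forces $y$ and $z$ to vanish there to orders at least $2$ and $3$. Then the forms are $(x_0l,y_0l^2,z_0l^3)$ for a linear form $l$, and our normalization gives $l=s$. Hence the fiber of $\varphi$ is homeomorphic to the zero set of six weighted forms in $\bP(1^{M+1},2^2,3)$.

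The complement of this zero set is a union of six affine open sets with quotient singularities. By the Lefschetz theorem, the fiber has the rational cohomology of a projective space in degrees at most two. So $\varphi_*\bQ=\bQ$ and $R^1\varphi_*\bQ=0$, and an ample class on $W$ gives $R^2\varphi_*\bQ\simeq\bQ$. By the Leray spectral sequence, $W$ is connected and $b_2(W)\leq b_2(Y)+1=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The bundle $\sF$ is nef. Its determinant is ample, because $L^2\neq0$ and $b_2(X)=1$. As $\dim Y<\dim W$, the class $L$ is not big. So $\sF$ is indecomposable and not ample. Since $H^0(\sF)=H^0(\cO_Y(1))$, it is not globally generated. Every other twist of $\sF$ is ample or is not nef.

In $K$-theory we have
\[
T_X=\pi_*(\varphi^*T_Y-T_\pi),\qquad\varphi^*T_Y=ML+L^{\otimes2}+L^{\otimes3}-\cO-L^{\otimes6}.
\]
As $c_1(S^k\sF)=\binom{k+1}{2}c_1(\sF)$ and $c_1(\pi_*T_\pi)=0$, we get $c_1(X)=(M-12)c_1(\sF)$. Hence $X$ is Fano, and
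\[
\sE=\sF\otimes(\det\sF)^{\otimes(M-13)/2}
\]
is ample with $c_1(\sE)=c_1(X)$.
\end{proof}

\end{document}
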